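\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\calS{\mathcal S}
\def\calR{\mathcal R}
\def\calH{\mathcal H}
\def\Rhat{\widehat{\mathcal R}}
\def\hab{\widehat{\BZ[q]}}
\def\la{\langle}
\def\ra{\rangle}
\def\al{\alpha}
\def\ve{\varepsilon}
\def\vphi{\varphi}
\def\sV{\mathsf V}
\def\lk{\mathrm{lk}}
\def\tr{\mathrm{tr}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\Rep{\mathsf{Rep}}
\def\WRT{\mathsf{WRT}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[From skein modules to the Habiro ring]{From skein modules to the Habiro ring,\\
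one root of unity at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Key words and phrases}: colored Jones polynomial, Kauffman bracket
skein module, WRT invariant, Habiro ring, integrality, roots of unity.}

\begin{abstract}
Garoufalidis and L\^e showed that the WRT invariants of links in an integer homology
3-sphere lift to a map from the skein module to the Habiro ring, with image of finite
rank. We give a short proof of their theorem that quotes neither Habiro's integrality
theorem nor the finiteness of skein modules. The new step replaces the theory of bottom
tangles and completed quantum groups by a count of zeros of the $R$-matrix state sum.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

\subsection{Skein modules, WRT invariants and the Habiro ring}

Let $M$ be an integer homology 3-sphere (ZHS). The main theorem of Garoufalidis and
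L\^e~\cite{GL} ties together
\begin{itemize}
\item[(a)] the Kauffman bracket skein module $\calS(M)$,
\item[(b)] the Witten--Reshetikhin--Turaev (WRT) invariants of links in $M$, and
\item[(c)] the Habiro ring $\hab=\varprojlim \BZ[q]/((q;q)_n)$, where
  $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$.
\end{itemize}
It says that the numbers in (b) are the values at roots of unity of a linear map from
(a) to (c), once $q^{1/4}$ is adjoined, and that the image has finite rank. The
motivation was the Quantum Modularity Conjecture~\cite{GZ}. The proof in~\cite{GL}
imports two substantial results.

The first is a divisibility property of the colored Jones polynomial, due to
Habiro~\cite[Thm.~8.2]{Ha:WRT} and extended to the case of an additional link by
Beliakova--B\"uhler--L\^e~\cite[App.~A]{BBL}. Its proof generates all bottom tangles
with zero linking matrix from the Borromean tangle~\cite{Ha:bottom}, follows their
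universal invariants through completed tensor powers of an integral form of
$U_q(\mathfrak{sl}_2)$, and uses the structure of the center of that
completion~\cite{Ha:center}. We know of no shorter route in the literature. The recent
invariant of Solovyev~\cite{So}, for instance, lives in a larger ring, and is compared
with Habiro's by means of the same theorem.

The second is Witten's conjecture that $\calS(M)$ has finite rank, for which~\cite{GL}
refers to Gunningham--Jordan--Safronov~\cite{GJS}. Proofs have since been given by
Belletti--Detcherry~\cite{BD} and Jordan--Romaidis~\cite{JR}, and a short one by
Belletti~\cite{Be}. After the last of these, most of the difficulty of the theorem lies
in the divisibility property, and this is the part that we simplify.

\subsection{Our results}
\label{sub.results}

Put $A=q^{1/4}$, $\calR=\BZ[A^{\pm1}]$ and $\Rhat=\hab\otimes_{\BZ[q]}\calR$. For a
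framed link $L$ in a ZHS with components $L_j$, put
$\sigma(L)=(-1)^{\sum_j(\lk(L_j,L_j)+1)}$. The following is~\cite[Thm.~1.1]{GL}, stated
together with the property that characterizes the map.

\begin{theorem}
\label{thm.1}
Let $M$ be a ZHS. There is a unique $\calR$-linear map $\vphi_M:\calS(M)\to\Rhat$ with
\be
\label{values}
\vphi_M(L)\big|_{A=\al}=\sigma(L)\,\WRT_{(M,L)}(\al)
\ee
for all framed links $L\subset M$ and all roots of unity $\al$ as in
Section~\ref{sub.WRT}, in both the $\SU(2)$ and the $\SO(3)$ theory. The image $V_M$ of
$\vphi_M$ has finite rank, that is, $V_M\otimes_\calR\BQ(A)$ is finite dimensional.
\end{theorem}

To state the divisibility behind it, let $v=A^2$, $\{n\}=v^n-v^{-n}$ and
$\{k\}!=\{1\}\cdots\{k\}$. Habiro's colors are the following polynomials in the
2-dimensional representation $\sV$:
\[
P_k=\prod_{j=0}^{k-1}(\sV-v^{2j+1}-v^{-2j-1}),\qquad P'_k=P_k/\{k\}!\,.
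\]
Two disjoint framed oriented links $L'=(L'_1,\dots,L'_s)$ and $L$ in $S^3$ form an
\emph{even pair} $(L',L)$ if the linking matrix of $L'$ is zero, diagonal included, and
each $\lk(L'_i,L)$ is even. The link $L$ will always be colored by $\sV$, and we omit
this color from the colored Jones polynomial $J$. Other colors on $L$ are obtained by
cabling.

\begin{theorem}
\label{thm.2}
If $(L',L)$ is an even pair and each $L'_i$ is an unknot, then
\[
J_{L'\sqcup L}(P'_{k_1},\dots,P'_{k_s})\in\{k\}!\,\calR,\qquad
k=\max\{k_1,\dots,k_s\}.
\]
\end{theorem}

The statement is due to~\cite{Ha:WRT,BBL}; our contribution is its proof. Divisibility
by quantum factorials can be tested at one root of unity at a time. Where $q$ has order
$N$, any $N$ consecutive factors of $P_k$ multiply to $Q=\sV_N-\sV_{N-2}\mp2$, and
$\sV_N$ breaks up into $\sV_{N-2}$ and two lines. So a component colored by $Q$ makes
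the state sum vanish. If each such component is given its own copy of the variable $q$,
then $m$ components visibly give a zero of order $m$. This cancels the denominators on
all components but one, and the last component supplies the factor $\{k\}!$.

Several ideas are borrowed. The colors $P'_k$, the normalization of the operators in
the $R$-matrix and the series that defines $\vphi_M$ are Habiro's~\cite{Ha:WRT}, and we
pass from the series to the skein module as in~\cite{GL}. The $\SU(2)$ values of that
series were found by B\"uhler~\cite{Bu}. The first order vanishing is closely related
to the transparency of Chebyshev colors of Bonahon--Wong~\cite{BW} (see also~\cite{Le}),
and estimates of higher order at $q=1$ go back to Melvin--Morton~\cite{MM} and
Ohtsuki~\cite{Oh:poly}. Lines of nonzero weight are familiar from the unrolled quantum
group~\cite{CGP}. The proof of finite rank in Section~\ref{sub.rank} is a condensed
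form of Belletti's~\cite{Be}; we give it in full and claim no novelty for it.

Everything that we quote is stated in Section~\ref{sec.basics}, apart from Whitney's
formula for the parity of a rotation number and the $q$-Chu--Vandermonde sum. We do not
discuss the second theorem of~\cite{GL}, on descendants.

\section{Basics}
\label{sec.basics}

\subsection{The colored Jones polynomial}
\label{sub.jones}

We recall the Reshetikhin--Turaev construction; see~\cite{RT0,KM}
or~\cite[Ch.~3--4]{Oh}. Let $[n]=\{n\}/\{1\}$ and
$\qbin nk=\{n\}!/(\{k\}!\{n-k\}!)$, both in $\calR$. In $U_q(\mathfrak{sl}_2)$ put
$X=\{1\}E$ and $Y_k=F^k/([1]\cdots[k])$. The module $\sV_n$ has a basis $u_0,\dots,u_n$
with
\be
\label{action}
Hu_j=(n-2j)u_j,\qquad Xu_j=\{n-j+1\}u_{j-1},\qquad Y_ku_j=\qbin{j+k}{k}u_{j+k},
\ee
where $u_j=0$ outside the range. The $R$-matrix and its inverse are
\be
\label{R}
\begin{aligned}
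R&=A^{H\otimes H}\sum_{k\ge0}A^{k(k-1)}X^k\otimes Y_k,\\
R^{-1}&=\Big(\sum_{k\ge0}(-1)^kA^{-k(k-1)}X^k\otimes Y_k\Big)A^{-H\otimes H}.
\end{aligned}
\ee
Colors are elements of $\Rep=\calR[\sV]$, where $\sV=\sV_1$ and $\sV_n$ is the
polynomial with $\sV_n(t+t^{-1})=t^n+t^{n-2}+\dots+t^{-n}$. We set $\sV_{-1}=0$. The
invariant $J$ of colored framed links is multilinear in the colors and obeys the
\emph{cabling rule}: a component colored by $xy$ may be replaced by two parallel copies
colored by $x$ and $y$. A $0$-framed loop colored by $x$ around a bunch of strands acts
on each summand $\sV_n$ of their tensor product by the scalar $x(v^{n+1}+v^{-n-1})$. In
particular, the $0$-framed Hopf link gives the symmetric pairing
\be
\label{hopf}
\la x,\sV_n\ra=[n+1]\,x(v^{n+1}+v^{-n-1}).
\ee

Let $U$ be a $0$-framed unknot, and $C$ a framed oriented link in its complement whose
components $C_j$ are colored by modules $\sV_{n_j}$. Cutting along a disk bounded by $U$
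presents $C$ as the closure of a tangle, with $U$ encircling the closing strands. The
tangle defines an endomorphism $f$ of a tensor product of modules $\sV_{n_j}$ and their
duals. We will study
\[
Z=\tr(t^Hf)\in\calR[t^{\pm1}].
\]

Draw the tangle with blackboard framing and with both strands at each crossing pointing
down. Then $Z$ is a sum over \emph{states}. A state labels each edge of the closed
diagram by a basis vector of its color, and the $H$-eigenvalue $w$ of this vector is the
\emph{weight} of the edge. The state contributes the product of
\begin{itemize}
\item a matrix entry of $R^{\pm1}$ for each crossing of sign $\pm$,
\item $A^{2\rho w}$ for each maximum or minimum of the tangle, and
\item $t^{\pm w}$ for each closing strand, according to its direction.
\end{itemize}
Here $\rho\in\{0,\pm1\}$ depends only on the oriented type of the extremum, and the sum
of $\rho$ over all extrema of a closed plane curve is its rotation number.

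\begin{lemma}
\label{lem.y}
There is a unique $y_C\in\Rep$ such that $J_{U\sqcup C}(x,\dots)=\la x,y_C\ra$ for all
colors $x$ of $U$. It satisfies $y_C(t+t^{-1})=Z$. If $\sum_jn_j\lk(U,C_j)$ is even,
then $y_C$ is an $\calR$-linear combination of the $\sV_{2n}$.
\end{lemma}

\begin{proof}
Over $\BQ(A)$, write the source of $f$ as $\bigoplus_n\sV_n\otimes M_n$, so that
$f=\bigoplus_n1\otimes f_n$. Then $y_C=\sum_n\tr(f_n)\sV_n$ satisfies both equations,
and the second one shows that its coefficients lie in $\calR$. Under the parity
assumption only even $n$ occur. Uniqueness follows from~\eqref{hopf}.
\end{proof}

We extend $y_C$ and $Z$ multilinearly in the colors of $C$. By uniqueness, $y_C$ obeys
the cabling rule.

\subsection{Skein theory}
\label{sub.skein}

The skein module $\calS(M)$ of Przytycki and Turaev is spanned over $\calR$ by the
isotopy classes of framed unoriented links in $M$, subject to the Kauffman relations
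$L_\times=AL_0+A^{-1}L_\infty$ and $L\sqcup\bigcirc=-(A^2+A^{-2})L$. In $S^3$, the
Kauffman bracket of $L$ is $\sigma(L)J_L$; see~\cite[Ch.~4]{Oh} or~\cite{Ti}. Apply this
to the union of $L$ with cables of a fixed link $L'$. It follows that, for any colors
$x_i$,
\be
\label{kauff}
L\longmapsto\sigma(L)J_{L'\sqcup L}(x_1,\dots,x_s)
\quad\text{satisfies the Kauffman relations in }S^3\setminus L'.
\ee

Write a handlebody of genus $g\ge2$ as $\calH=\Sigma\times[0,1]$, where $\Sigma$ is a
neighborhood of a trivalent plane graph $\Gamma$ with $3g-3$ edges. Each edge $e$ has a
dual disk $\Delta_e\subset\calH$. A coloring $c=(c_e)$ of the edges by nonnegative
integers is \emph{admissible} if the three colors at each vertex have even sum and
satisfy the triangle inequalities. It defines a skein $G_c$ by placing $c_e$ strands with
a Jones--Wenzl projector along each edge $e$. We use the following standard consequences
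of the fusion rule over $\BQ(A)$; see~\cite{KL} and~\cite[Ch.~14]{Li}.
\begin{itemize}
\item[(S1)] The $G_c$ form a basis of $\calS(\calH)\otimes\BQ(A)$, and $G_0=\emptyset$.
  A link that meets each $\Delta_e$ at most $n$ times is a combination of the $G_c$ with
  all $c_e\le n$.
\item[(S2)] Adding the curve $\partial\Delta_e$ multiplies $G_c$ by $\lambda_{c_e}$,
  where $\lambda_j=-v^{j+1}-v^{-j-1}$.
\item[(S3)] The coefficient of $G_0$ in the stacked product $G_cG_{c'}$ is nonzero if
  and only if $c=c'$.
\end{itemize}
For (S3), note that fusing $c_e$ with $c'_e$ produces the color $0$ exactly when
$c_e=c'_e$, and that what then remains at each vertex is a theta graph, whose value is
nonzero.

\subsection{The WRT invariant}
\label{sub.WRT}

It is standard that a ZHS $M$ is obtained by surgery, with coefficients $d_i=\pm1$, on a
$0$-framed link $L'\subset S^3$ with zero linking matrix; see e.g.~\cite[Sec.~10]{Ha:WRT}.
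We may take each $L'_i$ to be an unknot. Indeed, a self-crossing can be changed at the
cost of a new surgery circle with coefficient $\pm1$, through which the two strands pass
in opposite directions, and this alters no framing or linking number. We fix such an
$L'$.

A framed link in $M$ can be isotoped to a link $L\subset S^3\setminus L'$. A slide over
$L'_i$ changes the parity of $\lk(L'_i,L)$ and of no other $\lk(L'_j,L)$, so we can make
$(L',L)$ an even pair. We call this an \emph{even presentation}. The self-linking numbers
of a component $L_j$ in $S^3$ and in $M$ differ by $\sum_id_i\lk(L'_i,L_j)^2$. In an even
presentation these differences have an even sum, so $\sigma(L)$ may be computed in either
manifold.

Let $\al^4$ be a root of unity of order $N\ge3$. In the $\SU(2)$ theory we require $\al$
to have order $4N$, and in the $\SO(3)$ theory we require $N$ to be odd. At $A=\al$, put
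\[
\Omega_d=\gamma_d^{-1}\sum_{0<a<N}\al^{d(a^2-1)}[a]\,\sV_{a-1}\qquad(d=\pm1),
\]
where only odd $a$ are used in the $\SO(3)$ theory, and $\gamma_d\ne0$ is chosen so that
$\la\Omega_d,1\ra=1$. For an even presentation,
\be
\label{WRT}
\WRT_{(M,L)}(\al)=J_{L'\sqcup L}(\Omega_{d_1},\dots,\Omega_{d_s})\big|_{A=\al}.
\ee
The $\SU(2)$ version is a topological invariant of $(M,L)$~\cite{RT,KM}; we will not need
the invariance of the $\SO(3)$ version. In both theories we have the usual twisting
identity
\be
\label{Otwist}
\la\Omega_d,\sV_{2n}\ra=q^{-dn(n+1)}[2n+1]\qquad\text{at }A=\al.
\ee
To check it, put $b=2n+1$. Up to factors independent of $b$, the left side is
$\sum_a\al^{da^2}\{a\}\{ab\}$, summed over all (respectively all odd) $a$ modulo $2N$,
and completing the square turns this into $\al^{-db^2}\{b\}$.

Finally, $\Rhat=\bigoplus_{j=0}^3A^j\,\hab=\varprojlim\calR/(\{n\}!)$, so its elements
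can be evaluated at roots of unity. An element of $\hab$ that vanishes at infinitely many
roots of unity of prime power order is zero; see~\cite[Sec.~6]{Ha:completion}
and~\cite[Prop.~1.1]{Ha:WRT}. If $N\ge4$ is a power of $2$ and $\al$ has order $4N$, then
$1,\al,\al^2,\al^3$ are linearly independent over $\BQ(\al^4)$. Hence
\be
\label{inj}
\text{an element of $\Rhat$ is determined by its values at the $\al$ of the $\SU(2)$ theory.}
\ee

\section{Integrality}
\label{sec.int}

In this section we prove Theorem~\ref{thm.2}. Throughout, $\al$ is an arbitrary root of
unity, $N\ge1$ is the order of $\al^4$, and
\[
\ve=\al^{2N}=\pm1,\qquad Q=\sV_N-\sV_{N-2}-2\ve.
\]

\subsection{The state sum with formal colors}

For a fixed diagram, the state sum $Z$ makes sense for more general colors. A
\emph{formal color} is a finite dimensional complex vector space with a diagonalizable
operator $H$, and operators $X$ and $Y_k$ that shift its eigenvalues by $2$ and $-2k$,
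with $Y_0=1$. No other relation is imposed. One example is $\sV_n^{h}$, given
by~\eqref{action} at $A=e^h$. Another is the line $\BC_\mu$ of weight $\mu\in\BC$, on
which $X$ and all $Y_k$ with $k\ge1$ vanish.

Fix $t\in\BC^*$ and a logarithm of $t$. Let $Z_h$ denote the state sum for formal colors,
where the explicit powers $A^x$ in~\eqref{R} and at the extrema are read as $e^{hx}$. If
the colors are $\sV^h_{n_j}$, then $Z_h$ is the value of $Z$ at $A=e^h$. In general $Z_h$
depends on the diagram, which does no harm.

Write $A^{\pm H\otimes H}=\sum A^{\pm ww'}p_w\otimes p_{w'}$, where $p_w$ is the
projection to weight $w$. This expands $Z_h$ as a linear combination of products of
traces, one for each component, of words in the operators $p_w$, $X$ and $Y_k$. The
coefficients do not depend on the colors. Therefore $Z_h$ is \emph{additive} in each
color: if $W'\subset W$ is invariant under $H$, $X$ and the $Y_k$, then the color $W$ may
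be replaced by $W'+W/W'$.

\begin{lemma}
\label{lem.flag}
If $e^{h_0}=\al$, then $\sV_N^{h_0}$ has a flag of invariant subspaces with successive
quotients $\sV_{N-2}^{h_0}$, $\BC_{-N}$ and $\BC_N$.
\end{lemma}

\begin{proof}
If $N=1$, then $X=0$ and the line of $u_1$ is invariant. Let $N\ge2$, so that $[N]=0$
and $[j]\ne0$ for $0<j<N$. The injection $\sV^{h_0}_{N-2}\to\sV^{h_0}_N$ given by
$u_j\mapsto[j+1]u_{j+1}$ preserves weights. It commutes with $X$ because
$\{N-j\}=-\ve\{j\}$, and with $Y_k$ because
$[j+1]\qbin{j+k+1}{k}=[j+k+1]\qbin{j+k}{k}$ and $[N]=0$. The cokernel has the basis
$u_0,u_N$, and the line of $u_N$ is invariant in it.
\end{proof}

The next lemma is where the conditions on linking numbers are used.

\begin{lemma}
\label{lem.erase}
Let $(U\sqcup C_1\sqcup\dots\sqcup C_m,L)$ be an even pair with $U$ an unknot, and
suppose that $e^{2h\mu}=\ve$. Color $L$ by $\sV_1^h$, and each $C_i$ by some $\sV_n^h$ or
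by one of the lines $\BC_{\pm\mu}$. Then the components colored by lines can be erased
from $Z_h$ at the cost of a factor $\ve$ for each.
\end{lemma}

\begin{proof}
At a crossing that involves a line, only the term $k=0$ of~\eqref{R} survives. It keeps
both labels and contributes $A^{\pm ww'}$, where $w,w'$ are the two weights. So we may sum
over the states of the diagram with the lines erased. Fix such a state with nonzero
contribution. Since $R^{\pm1}$ preserves the total weight, the weights of this state form
an integral $1$-cycle in the plane. We now collect the factors due to the lines.

Crossings among the lines, including self-crossings, contribute $1$ in total, because the
linking matrix of the $C_i$ is zero. Let $C_i$ be colored by $\BC_\mu$; the case of
$-\mu$ is the same. Its closing strands contribute $1$, because $\lk(C_i,U)=0$. For the
same reason, the sum of $\rho$ over its extrema in the tangle is its rotation number. As
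$C_i$ is $0$-framed, it has an even number of self-crossings, so its rotation number is
odd by Whitney's formula. Thus its extrema contribute $\ve$.

The remaining crossings of $C_i$ contribute $A^{\mu(S+S')}$, where $S$ is the sum of
$(\text{sign})\cdot(\text{weight of the other strand})$ over those where $C_i$ passes
over, and $S'$ is the same sum over those where it passes under. Up to sign, $S-S'$ is
the intersection number of two cycles in the plane, so $S=S'$. All weights of $\sV_n$ have
the parity of $n$, and $\lk(C_i,C_j)=0$ for all $j$, so $S\equiv\lk(C_i,L)\equiv0\pmod2$.
Hence $A^{\mu(S+S')}=\ve^S=1$.
\end{proof}

\subsection{The order of vanishing}

\begin{proposition}
\label{prop.order}
Let $(U\sqcup C_1\sqcup\dots\sqcup C_m,L)$ be an even pair with $U$ an unknot. Let
$C=C_1\sqcup\dots\sqcup C_m\sqcup L$, with each $C_i$ colored by $Q$. Then the
coefficients of $y_C$ vanish to order at least $m$ at $A=\al$.
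\end{proposition}

\begin{proof}
Choose $h_0\ne0$ with $e^{h_0}=\al$, and let $h,h_1,\dots,h_m$ be independent variables
near $h_0$. Let $\Phi(h,h_1,\dots,h_m)$ be the state sum $Z_h$ in which $L$ has the color
$\sV_1^h$ and $C_i$ has the color
\[
\sV_N^{h_i}-\sV_{N-2}^{h_i}-\BC_{Nh_0/h_i}-\BC_{-Nh_0/h_i}.
\]
This is a finite sum of holomorphic functions. By Lemma~\ref{lem.flag} and additivity,
$\Phi$ vanishes on each hyperplane $h_i=h_0$. So its Taylor series at $(h_0,\dots,h_0)$
is divisible by $\prod_{i=1}^m(h_i-h_0)$, and
\[
\Phi(h,h,\dots,h)=O\big((h-h_0)^m\big).
\]
On this diagonal the lines have weights $\pm\mu$ with $\mu=Nh_0/h$, and
$e^{2h\mu}=\al^{2N}=\ve$ for every $h$. Lemma~\ref{lem.erase} therefore replaces
$\BC_\mu+\BC_{-\mu}$ by $2\ve$ on every $C_i$, which shows that $\Phi(h,\dots,h)$ is the
value of $y_C(t+t^{-1})$ at $A=e^h$. Since $t$ was arbitrary, the proposition follows.
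\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.2}]
We may assume that $k=k_1$. Put $U=L'_1$, and let $C$ be the rest of $L'\sqcup L$, with
$L'_i$ colored by $P_{k_i}$. We claim that
\be
\label{claim}
y_C\in\{k_2\}!\cdots\{k_s\}!\;\Rep.
\ee
Up to a power of $A$, the product of factorials is a monic polynomial. All its zeros are
roots of unity, and the one at $\al$ has order $\sum_{i\ge2}m_i$, where
$m_i=\lfloor k_i/N\rfloor$. So it is enough to show that $y_C$ vanishes at $\al$ to this
order.

At $A=\al$ and $\sV=z+z^{-1}$, the product of $N$ consecutive factors of $P_{k_i}$ is
\[
\prod_{j\bmod N}z^{-1}(z-vq^j)(z-v^{-1}q^{-j})=z^{-N}(z^N-\ve)^2=z^N+z^{-N}-2\ve=Q.
\]
Thus $P_{k_i}$ lies in the $m_i$-th power of the ideal $(A-\al,Q)$ of
$\BC[A^{\pm1}][\sV]$. In other words, it is a $\BC[A^{\pm1}]$-linear combination of terms
$(A-\al)^{m_i-b_i}Q^{b_i}\sV^{c_i}$ with $0\le b_i\le m_i$. By the cabling rule, the color
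$Q^{b_i}\sV^{c_i}$ amounts to $b_i$ parallel copies of $L'_i$ colored by $Q$, and $c_i$
further copies, which we add to $L$. The resulting pair is even, so
Proposition~\ref{prop.order} supplies the missing order $\sum_ib_i$. This
proves~\eqref{claim}.

By~\eqref{claim} and Lemma~\ref{lem.y}, $J_{L'\sqcup L}(P'_{k_1},\dots,P'_{k_s})$ is an
$\calR$-linear combination of the elements
\be
\label{PV}
\la P'_k,\sV_{2n}\ra=\frac{[2n+1]}{\{k\}!}\prod_{j=0}^{k-1}\{n+1+j\}\{n-j\}
=[2n+1]\qbin{n+k}{2k}\qbin{2k}{k}\{k\}!\,,
\ee
which are zero for $n<k$. All of them lie in $\{k\}!\,\calR$.
\end{proof}

\section{The map $\vphi$}
\label{sec.vphi}

In this section we deduce Theorem~\ref{thm.1}.

\subsection{Definition and properties}

Following Habiro, put $\omega_{d,k}=(-d)^kA^{-dk(k+3)}P'_k$ for $d=\pm1$. Then
\be
\label{otwist}
\sum_{k\ge0}\la\omega_{d,k},\sV_{2n}\ra=q^{-dn(n+1)}[2n+1].
\ee
For $d=-1$, Equation~\eqref{PV} turns this into the case $b=q^{n+1}$ of the
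$q$-Chu--Vandermonde sum~\cite[(1.5.3)]{GR}
\[
\sum_{k=0}^n\frac{(q^{-n};q)_k\,(b;q)_k}{(q;q)_k}\,q^k=b^n,
\]
and the case $d=1$ follows on inverting $A$.

For an even presentation $(L',L)$ of a link in $M$, define
\be
\label{def}
\vphi_M(L)=\sigma(L)\sum_{k_1,\dots,k_s\ge0}
J_{L'\sqcup L}(\omega_{d_1,k_1},\dots,\omega_{d_s,k_s}).
\ee
This is the series used in~\cite{GL}. It converges in $\Rhat$ by Theorem~\ref{thm.2}.

Let us evaluate it at a root of unity $\al$ as in Section~\ref{sub.WRT}. The terms with
some $k_i\ge N$ vanish by Theorem~\ref{thm.2}, and the colors $\omega_{d,k}$ with $k<N$
have no pole at $\al$. So the value is
$\sigma(L)J_{L'\sqcup L}(\omega_{d_1},\dots,\omega_{d_s})|_{A=\al}$, where
$\omega_d=\sum_{k<N}\omega_{d,k}|_{A=\al}$. By~\eqref{PV}, the terms of~\eqref{otwist}
with $k\ge N$ vanish at $\al$ too. Comparing with~\eqref{Otwist}, we get
\[
\la\omega_d,\sV_{2n}\ra=\la\Omega_d,\sV_{2n}\ra\qquad\text{at $A=\al$, for all $n\ge0$}.
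\]
Lemma~\ref{lem.y} with $U=L'_i$ now allows us to replace $\omega_{d_i}$ by
$\Omega_{d_i}$, whatever the colors on the other components of $L'$ are. Doing so for
$i=1,\dots,s$ and using~\eqref{WRT} gives~\eqref{values}.

By~\eqref{inj} and the invariance of the $\SU(2)$ invariant, $\vphi_M(L)$ depends only on
$(M,L)$ and is determined by~\eqref{values}. The links in a Kauffman relation agree
outside a ball, which we may place in $S^3\setminus L'$. They have the same linking numbers
with the $L'_i$ modulo $2$, so the same slides, performed outside the ball, give even
presentations of all of them. By~\eqref{kauff}, each term of~\eqref{def} then satisfies
the relation. Hence $\vphi_M$ extends to an $\calR$-linear map $\calS(M)\to\Rhat$.

\subsection{The rank of the image}
\label{sub.rank}

It remains to bound the dimension of $\calS(M)\otimes\BQ(A)$, which surjects onto
$V_M\otimes\BQ(A)$. We use Belletti's count~\cite{Be}, and work over $\BQ(A)$.

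Choose a Heegaard splitting $M=\calH\cup\calH'$ of genus $g\ge2$, and put $D=3g-3$. We
use the notation of Section~\ref{sub.skein} in $\calH$, and let $\Delta'$ be the union of
the corresponding $D$ disks in $\calH'$. Suppose that the links $K_1,\dots,K_p$ are
linearly independent in the skein module of $M$. Isotope them into $\calH'$, away from a
collar of the boundary, and let $b$ bound the number of points in which each of them
meets $\Delta'$.

Given $n\ge1$, let $\mathcal C$ be the set of the $(n+1)^D$ colorings of $\Gamma$ with
values in $\{2n,2n+2,\dots,4n\}$. They are all admissible. Consider the skein
\[
\pi=\prod_e\prod_{j=1}^{8n}(\partial\Delta_e-\lambda_j)
\]
on the Heegaard surface. By (S2), it multiplies $G_0$ by a nonzero scalar and kills every
other $G_c$ with colors at most $8n$. So (S1) and (S3) give, in $\calH$,
\be
\label{vacuum}
\pi\cdot(G_cG_{c'})=\delta_{c,c'}\,\kappa_c\,\emptyset\qquad
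\text{with }\kappa_c\ne0,\qquad(c,c'\in\mathcal C).
\ee

For $c\in\mathcal C$ and $1\le i\le p$, let $x_{c,i}$ be the skein in $\calH'$ made of
three layers. Going inward from the boundary, they are a copy of $G_c$ drawn along
$\Gamma\times\{1\}\subset\partial\calH$, then $\pi$, and then $K_i$. Glue in $\calH$
carrying $G_{c'}$, and push the first two layers into $\calH$. By~\eqref{vacuum}, this
linear operation sends $x_{c,i}$ to $\delta_{c,c'}\kappa_cK_i$ in the skein module of
$M$. Hence the $p(n+1)^D$ skeins $x_{c,i}$ are linearly independent.

On the other hand, the first two layers use at most $4n$ strands along each edge of a
fixed graph and at most $8n$ copies of each of $D$ fixed curves. So $x_{c,i}$ is a
combination of links that meet $\Delta'$ at most $Bn+b$ times, where $B$ depends only on
how this graph and these curves meet $\partial\Delta'$. Now (S1) for $\calH'$ gives
\[
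p\,(n+1)^D\le(Bn+b+1)^D .
\]
Letting $n\to\infty$ we find $p\le B^D$, which completes the proof of
Theorem~\ref{thm.1}.\qed

\begin{remark}
\label{rem.sharp}
Although Theorem~\ref{thm.1} does not need it, the same proof gives the sharper divisor
$\{2k+1\}!/(\{k\}!\{1\})$ of~\cite{Ha:WRT,BBL}, for every even pair. First, substitute
$\{2n+1\}=v^{n-k}\{n+k+1\}+v^{-n-k-1}\{n-k\}$ in~\eqref{PV}. The numerator becomes a
combination of two products of $2k+1$ consecutive factors $\{j\}$, each divisible by
$\{2k+1\}!$. Second, if $L'$ has knotted components, unknot them using crossing circles as
in Section~\ref{sub.WRT}. By~\eqref{otwist}, coloring these circles by
$\sum_l\omega_{\pm1,l}$ restores the crossings. Only finitely many terms are nonzero, and
each is divisible as required.
\end{remark}

\subsection{An example}

Let $U\sqcup C$ be the $0$-framed Whitehead link. For one choice of the sign of the
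clasp, resolving the two crossings of $C$ in the solid torus gives
$y_C=q^2[2]-q\{1\}\sV^2$ when $C$ is colored by $\sV$. For the color $P_1=\sV-[2]$ we
obtain
\[
y_C=q\{1\}\big([2]^2-\sV^2\big).
\]
The zeros at $A^4=1$ are simple, so the exponent in Proposition~\ref{prop.order} cannot
be raised in general. Since $\sV^2=\sV_2+1$, Equation~\eqref{PV} gives
$J_{U\sqcup C}(P'_1,P'_1)=-q\{2\}\{3\}/\{1\}$, which is a unit times the divisor of
Remark~\ref{rem.sharp} for $k=1$.

\begin{thebibliography}{99}

\bibitem{BBL} A.~Beliakova, I.~B\"uhler and T.T.Q.~L\^e,
\emph{A unified quantum $\SO(3)$ invariant for rational homology 3-spheres},
Invent. Math. \textbf{185} (2011), 121--174.

\bibitem{Be} G.~Belletti, \emph{Dimension bounds on skein modules}, arXiv:2611.40393.

\bibitem{BD} G.~Belletti and R.~Detcherry,
\emph{An effective proof of finiteness for Kauffman bracket skein modules},
arXiv:2507.02589.

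\bibitem{BW} F.~Bonahon and H.~Wong,
\emph{Representations of the Kauffman bracket skein algebra I: invariants and miraculous
cancellations}, Invent. Math. \textbf{204} (2016), 195--243.

\bibitem{Bu} I.~B\"uhler,
\emph{Unified quantum $\SO(3)$ and $\SU(2)$ invariants for rational homology 3-spheres},
thesis, arXiv:1011.5652.

\bibitem{CGP} F.~Costantino, N.~Geer and B.~Patureau-Mirand,
\emph{Some remarks on the unrolled quantum group of $\mathfrak{sl}(2)$},
J. Pure Appl. Algebra \textbf{219} (2015), 3238--3262.

\bibitem{GL} S.~Garoufalidis and T.T.Q.~L\^e,
\emph{From 3-dimensional skein theory to functions near $\BQ$}, arXiv:2307.09135.

\bibitem{GZ} S.~Garoufalidis and D.~Zagier,
\emph{Knots, perturbative series and quantum modularity}, SIGMA \textbf{20} (2024), 055.

\bibitem{GR} G.~Gasper and M.~Rahman, \emph{Basic hypergeometric series}, 2nd ed.,
Cambridge Univ. Press, 2004.

\bibitem{GJS} S.~Gunningham, D.~Jordan and P.~Safronov,
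\emph{The finiteness conjecture for skein modules},
Invent. Math. \textbf{232} (2023), 301--363; arXiv:1908.05233.

\bibitem{Ha:completion} K.~Habiro, \emph{Cyclotomic completions of polynomial rings},
Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 1127--1146.

\bibitem{Ha:bottom} K.~Habiro, \emph{Bottom tangles and universal invariants},
Algebr. Geom. Topol. \textbf{6} (2006), 1113--1214.

\bibitem{Ha:center} K.~Habiro,
\emph{An integral form of the quantized enveloping algebra of $sl_2$ and its completions},
J. Pure Appl. Algebra \textbf{211} (2007), 265--292.

\bibitem{Ha:WRT} K.~Habiro,
\emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres},
Invent. Math. \textbf{171} (2008), 1--81.

\bibitem{JR} D.~Jordan and I.~Romaidis,
\emph{Finiteness and holonomicity of skein modules}, arXiv:2509.22313.

\bibitem{KL} L.~Kauffman and S.~Lins,
\emph{Temperley--Lieb recoupling theory and invariants of 3-manifolds},
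Ann. of Math. Studies 134, Princeton Univ. Press, 1994.

\bibitem{KM} R.~Kirby and P.~Melvin,
\emph{The 3-manifold invariants of Witten and Reshetikhin--Turaev for $sl(2,\BC)$},
Invent. Math. \textbf{105} (1991), 473--545.

\bibitem{Le} T.T.Q.~L\^e, \emph{On Kauffman bracket skein modules at roots of unity},
Algebr. Geom. Topol. \textbf{15} (2015), 1093--1117.

\bibitem{Li} W.B.R.~Lickorish, \emph{An introduction to knot theory},
Grad. Texts in Math. 175, Springer, 1997.

\bibitem{MM} P.~Melvin and H.~Morton, \emph{The coloured Jones function},
Comm. Math. Phys. \textbf{169} (1995), 501--520.

\bibitem{Oh:poly} T.~Ohtsuki,
\emph{A polynomial invariant of integral homology 3-spheres},
Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 83--112.

\bibitem{Oh} T.~Ohtsuki, \emph{Quantum invariants}, World Scientific, 2002.

\bibitem{RT0} N.~Reshetikhin and V.~Turaev,
\emph{Ribbon graphs and their invariants derived from quantum groups},
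Comm. Math. Phys. \textbf{127} (1990), 1--26.

\bibitem{RT} N.~Reshetikhin and V.~Turaev,
\emph{Invariants of 3-manifolds via link polynomials and quantum groups},
Invent. Math. \textbf{103} (1991), 547--597.

\bibitem{So} D.~Solovyev,
\emph{Polarized modules and quantum invariants of 3-manifolds}, arXiv:2612.34043.

\bibitem{Ti} P.~Tingley,
\emph{A minus sign that used to annoy me but now I know why it is there (two
constructions of the Jones polynomial)},
Proc. Centre Math. Appl. Austral. Nat. Univ. \textbf{46} (2017).

\end{thebibliography}
\end{document}
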